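\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\title[Simple Compact Quantum Groups from Fusion Rules]
{\bf Simple Compact Quantum Groups\\ from Fusion Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact quantum group with the fusion rules of a simple compact Lie group $K$ is shown to be simple, its proper normal quantum subgroups being the subgroups of the center of $K$. The proof uses only Peter--Weyl theory, the faithfulness of the Haar state and the Stone--Weierstrass theorem. It yields at once Wang's theorem on the simplicity of
(a) the universal quantum groups $B_u(Q)$;
(b) the quantum automorphism groups $A_{aut}(B,\tau)$;
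(c) the deformations $K_q$, $K_q^u$ and $K_J$.
\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's theory of compact quantum groups \cite{Wor87,Wor98} has two main sources of examples. One is the deformation of a compact Lie group $K$, which gives the compact forms $K_q$ of the Drinfeld--Jimbo quantum groups, their twists $K_q^u$ \cite{LS}, and Rieffel's quantum groups $K_J$ \cite{Rf2}. The other is universal constructions, which give the quantum groups $B_u(Q)$ \cite{VDW} and the quantum automorphism groups $A_{aut}(B,\tau)$ \cite{W98}. In \cite{W09}, Wang proposed the following notion and showed that both sources supply examples of it.

\begin{DF}\label{def-simple}
A compact quantum group $G$ is {\bf connected} if $C^*(v_{ij})$ is infinite dimensional whenever $v$ is a non-trivial irreducible representation. It is {\bf simple} if

{\rm (1)} it is a compact matrix quantum group;

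{\rm (2)} it is connected;

{\rm (3)} its only connected normal quantum subgroups are $\{e\}$ and $G$;

{\rm (4)} its only one dimensional representation is the trivial one.
\end{DF}

Further, $G$ has {\bf property $F$} if every Woronowicz $C^*$-subalgebra of $A_G$ equals $A_{G/N}$ for a normal quantum subgroup $N$. It is {\bf almost classical} if it has the fusion rules of a compact group. The main results of \cite{W09} (Theorems 4.1, 4.7, 5.1, 5.4 and 5.6 there) are as follows.

\begin{THM}[Wang]\label{wang}
The following quantum groups are simple, are almost classical and have property $F$:

{\rm (a)} $B_u(Q)$, for $Q\in GL(n,{\mathbb C})$ with $Q\bar Q=\pm I_n$ and $n\ge 2$;

{\rm (b)} $A_{aut}(B,\tau)$, for a finite dimensional $C^*$-algebra $B$ with $\dim B\geq 4$ and its canonical trace $\tau$;

{\rm (c)} $K_q$, $K_q^u$ and $K_J$, for a simple compact Lie group $K$.

\noindent
Apart from $\{e\}$ and the whole quantum group, the only normal quantum subgroup in case {\rm (a)} is $\{\pm I_n\}$, and in case {\rm (b)} there is none.
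\end{THM}

The aim of this article is a short proof that handles all the families together. We deduce Theorem~\ref{wang} from one statement.

\begin{THM}\label{main}
Let $G$ be a compact quantum group with the fusion rules of a simple compact Lie group $K$. Then $G$ is simple and has property $F$. Its normal quantum subgroups are $G$ itself and the subgroups $Z$ of the center of $K$, embedded by \eqref{piZ} below.
\end{THM}

The main difficulty in \cite{W09} is to recover a normal quantum subgroup $N$ from $G/N$ (see also the summary in \cite[\S3]{W12}). Wang sets up a correspondence between Hopf $*$-ideals and Woronowicz $C^*$-ideals. He then shows, by splitting a comodule map, that the kernel of restriction to $N$ is generated by the augmentation ideal of $G/N$ \cite[Lemmas 4.2--4.4]{W09}. The families are treated separately, using Soibelman's description of the classical points of $K_q$ and the identification of $K_q^u$ with a Rieffel deformation of $K_q$. Chirvasitu's later theorem on free fusion semirings \cite{Ch} covers $A_{aut}(B,\tau)$ and the quotient of $B_u(Q)$ by its center. It also passes between $N$ and $G/N$, by means of exact sequences of Hopf algebras and faithful flatness.

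None of these tools is needed here. The definition of normality prescribes the Haar state of $N$ as a functional on $G$, and the kernel of restriction is the null space of this functional. So $N$ is determined by the set of irreducible representations that are trivial on it. The fusion rules tell us which sets can occur, and $G$ and the central subgroups of $K$ account for all of them.

Each of these ideas has a precedent. The null space of a Haar state is a standard tool for idempotent states; see Franz, Skalski and Tomatsu \cite[\S3]{FST}. Patri \cite[\S4]{Pa} uses faithfulness in a similar way to compare quantum subgroups in the coamenable case. The link between central subgroups and gradings of the fusion ring is due to Baumg\"artel and Lled\'o \cite{BL} and M\"uger \cite{Mu} for groups, and to Chirvasitu \cite[\S2]{Ch} and Patri \cite[\S\S6--7]{Pa} for quantum groups. In particular, Patri proves that the center depends only on the fusion rules. Wang already transports Hopf subalgebras from $K$ to $K_q$ along the fusion rules. Our contribution is to combine these ideas so that the ideal theory and the case-by-case analysis disappear.

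In \S\ref{normal} we show that a normal quantum subgroup is determined by a set of representations, and in \S\ref{simple} we prove Theorem~\ref{main}. In \S\ref{free} and \S\ref{deform} we apply it to the examples. Besides their construction, the only facts quoted about the examples are the fusion rules found by Banica and by Lusztig and Rosso, on which \cite{W09} also relies.

\medskip
\noindent
{\bf Convention and Notation.}
A simple compact Lie group is a connected compact Lie group with simple Lie algebra. For a compact quantum group $G$, we write $\A_G$ for the Hopf $*$-algebra of representative functions, $\Delta$ and $\epsilon$ for its coproduct and counit, and $h_G$ for the Haar state. As in \cite{W09}, the $C^*$-algebra $A_G$ is always full, that is, it is the universal $C^*$-completion of $\A_G$.

Let $\hat G$ be the set of classes of irreducible representations, with $1$ the trivial class. For $\lambda\in\hat G$, fix a unitary representative $v^\lambda=(v^\lambda_{ij})$ and let $\A_\lambda$ be the span of its entries. We write $\nu\subset\lambda\otimes\mu$ if $\nu$ is a constituent of $\lambda\otimes\mu$. A set $S\subset\hat G$ is called {\bf closed} if it contains $1$ and is stable under conjugation and under taking constituents of tensor products. We then let $A_S$ be the norm closure of $\bigoplus_{\lambda\in S}\A_\lambda$.

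We use the following standard parts of Peter--Weyl theory \cite{Wor87,Wor98}.

\smallskip
(P1) The $v^\lambda_{ij}$ form a basis of $\A_G$, and $\epsilon(v^\lambda_{ij})=\delta_{ij}$. Moreover $\A_\lambda^*=\A_{\bar\lambda}$ and $\A_\lambda\A_\mu=\bigoplus_{\nu\subset\lambda\otimes\mu}\A_\nu$.

(P2) The map $S\mapsto A_S$ is a bijection from the closed subsets of $\hat G$ onto the Woronowicz $C^*$-subalgebras of $A_G$. (The inverse sends a subalgebra to its own set of irreducible representations.)

(P3) For a finite dimensional unitary representation $v$, the scalar matrix $h_G(v)$ is the orthogonal projection onto the fixed vectors.

(P4) If $a\in\A_G$ and $h_G(a^*a)=0$, then $a=0$.

\section{Normal Quantum Subgroups}\label{normal}

A quantum subgroup $(N,\pi)$ of $G$ is given by a surjective $*$-homomorphism $\pi:A_G\to A_N$ that intertwines the coproducts. Such a map sends $\A_G$ onto $\A_N$. Two quantum subgroups are identified if $\pi_2=\alpha\pi_1$ for an isomorphism $\alpha:A_{N_1}\to A_{N_2}$. Put
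$$
A_{G/N}=\{a\in A_G \mid (id\otimes\pi)\Delta(a)=a\otimes 1\}.
$$
We use Wang's original definition of normality \cite[\S2]{W95}, which is condition (4) in \cite[Proposition 2.1]{W09}.

\begin{DF}\label{def-normal}
The quantum subgroup $(N,\pi)$ is {\bf normal} if for each $\lambda\in\hat G$ the matrix $h_N\pi(v^\lambda)$ is $I$ or $0$. In that case we set
$$
S(N)=\{\lambda\in\hat G\mid h_N\pi(v^\lambda)=I\}.
$$
\end{DF}

For example, $(G,id)$ is normal and $S(G)=\{1\}$, by (P3).

\begin{LM}\label{key}
Let $(N,\pi)$ be a normal quantum subgroup of $G$.

{\rm (1)} The set $S(N)$ is closed, and $A_{G/N}=A_{S(N)}$.

{\rm (2)} The set $S(N)$ determines $(N,\pi)$.
\end{LM}

\begin{proof}
(1) By (P3) for $N$, we have $\lambda\in S(N)$ if and only if $\pi(v^\lambda)=I$, that is, $\pi(a)=\epsilon(a)1$ for all $a\in\A_\lambda$. The elements $a\in\A_G$ satisfying this equation form a unital $*$-algebra, so $S(N)$ is closed by (P1). For $\lambda\in S(N)$ we also get $(id\otimes\pi)\Delta(v^\lambda_{ij})=v^\lambda_{ij}\otimes1$. Hence $A_{S(N)}\subset A_{G/N}$.

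Conversely, the bounded map $E=(id\otimes h_N\pi)\Delta$ is the identity on $\A_\lambda$ for $\lambda\in S(N)$, and is zero on the other $\A_\lambda$. So its range lies in $A_{S(N)}$. Since $E$ fixes every element of $A_{G/N}$, we get $A_{G/N}\subset A_{S(N)}$.

(2) On $\A_G$, the functional $h_N\pi$ depends only on $S(N)$: it is $\epsilon$ on $\A_\lambda$ for $\lambda\in S(N)$, and zero on the other $\A_\lambda$. By (P4) for $N$,
\begin{equation}\label{null}
\A_G\cap\ker\pi=\{a\in\A_G\mid h_N\pi(a^*a)=0\}.
\end{equation}
So if $S(N_1)=S(N_2)$, then $\pi_1$ and $\pi_2$ have the same kernel in $\A_G$, and $\pi_1(a)\mapsto\pi_2(a)$ is a $*$-isomorphism $\A_{N_1}\to\A_{N_2}$. It extends to an isomorphism $\alpha$ of the universal completions, and $\pi_2=\alpha\pi_1$.
\end{proof}

\section{Simple Compact Quantum Groups}\label{simple}

We say that $G$ {\bf has the fusion rules of} $K$ if there is a bijection $\hat G\to\hat K$ preserving the multiplicities in tensor products. Equivalently, their representation rings are order isomorphic. Such a bijection preserves $1$. It also preserves conjugation, since $\bar\lambda$ is the only $\mu$ with $1\subset\lambda\otimes\mu$. Hence it preserves closed sets.

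For a closed normal subgroup $L$ of a compact group $K$, let $L^\perp\subset\hat K$ be the set of irreducible representations that are trivial on $L$. Thus $L^\perp$ is the dual of $K/L$. The next lemma is classical (cf.\ \cite[\S28]{HR}).

\begin{LM}\label{classical}
Let $K$ be a compact group and $S\subset\hat K$ a closed set. Then $S=L^\perp$, where $L=\bigcap_{\lambda\in S}\ker\lambda$.
\end{LM}

\begin{proof}
Clearly $S\subset L^\perp$. The coefficients of the members of $S$ span a unital $*$-subalgebra of $C(K/L)$ that separates points. It is dense by the Stone--Weierstrass theorem. The character of a representation in $L^\perp\setminus S$ would be a non-zero element of $C(K/L)$ orthogonal to this subalgebra, which is impossible.
\end{proof}

Now let $K$ be a simple compact Lie group. A closed normal subgroup $L\neq K$ has zero Lie algebra, so it is finite. As $K$ is connected, $L$ is then central. In particular the center $Z(K)$ is finite, and Lemma~\ref{classical} gives:
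\begin{equation}\label{list}
\text{every closed set $S\ne\{1\}$ in $\hat K$ is $Z^\perp$ for a subgroup $Z\subset Z(K)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\hat G$ with $\hat K$.

{\em The central subgroups.}
Let $Z$ be a subgroup of $Z(K)$. By Schur's lemma, $Z$ acts in the representation $\lambda$ of $K$ through a character $\omega_\lambda:Z\to{\mathbb T}$. We have $\omega_1=1$ and $\omega_{\bar\lambda}=\overline{\omega_\lambda}$, and $\omega_\nu=\omega_\lambda\omega_\mu$ whenever $\nu\subset\lambda\otimes\mu$. Define a linear map $\pi_Z:\A_G\to C(Z)$ by
\begin{equation}\label{piZ}
\pi_Z(a)=\epsilon(a)\,\omega_\lambda,\qquad a\in\A_\lambda .
\end{equation}
For $a\in\A_\lambda$ and $b\in\A_\mu$, (P1) gives
$$
\pi_Z(ab)=\epsilon(ab)\,\omega_\lambda\omega_\mu=\pi_Z(a)\pi_Z(b),
\qquad
\pi_Z(a^*)=\pi_Z(a)^*.
$$
So $\pi_Z$ is a unital $*$-homomorphism, and it extends to $A_G$. It intertwines the coproducts because $\pi_Z(v^\lambda)=\omega_\lambda I$ is a representation of $Z$. It is onto because the $\omega_\lambda$ separate the points of the finite set $Z$. The mean of $\omega_\lambda$ over $Z$ is $1$ if $\lambda\in Z^\perp$, and $0$ otherwise. Hence $(Z,\pi_Z)$ is a normal quantum subgroup of $G$ with $S(Z)=Z^\perp$.

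{\em There are no others.}
By \eqref{list}, every closed subset of $\hat G$ is $S(G)$ or some $S(Z)$. By (P2) and Lemma~\ref{key}(1), $G$ has property $F$. By Lemma~\ref{key}(1) and (2), every normal quantum subgroup is $G$ or some $(Z,\pi_Z)$. A non-trivial finite group is not connected, so condition (3) of Definition~\ref{def-simple} holds.

{\em The remaining conditions.}
For $\Lambda\subset\hat G$, let $\langle\Lambda\rangle$ be the smallest closed set containing $\Lambda$. By (P1), the entries of the $v^\lambda$ with $\lambda\in\Lambda$ generate $A_{\langle\Lambda\rangle}$.

Take for $\Lambda$ the finite set of constituents of a faithful representation of $K$. Then $\langle\Lambda\rangle=\hat G$ by Lemma~\ref{classical}, which gives condition (1).

If $\lambda\neq1$, then by \eqref{list} the set $\langle\lambda\rangle$ is the dual of an infinite group $K/Z$. It is therefore infinite, which gives condition (2).

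If $v^\lambda$ has dimension one, then $\lambda\otimes\bar\lambda=1$, so $\lambda$ has dimension one as a representation of $K$ too. Since $K$ is connected with simple Lie algebra, $\lambda=1$. This gives condition (4).
\end{proof}

\section{The Quantum Groups $B_u(Q)$ and $A_{aut}(B,\tau)$}\label{free}

The $C^*$-algebra $B_u(Q)$ is universal for the entries of an $n\times n$ unitary matrix $u$ with $u^tQuQ^{-1}=I_n=QuQ^{-1}u^t$. The quantum group $A_{aut}(B,\tau)$ is the universal one acting on $B$ and preserving $\tau$. Here the canonical trace $\tau$ is the normalized trace of the left regular representation of $B$. We quote two theorems of Banica.

\smallskip
(B1) If $n\geq2$ and $Q\bar Q=\pm I_n$, then $B_u(Q)$ has the fusion rules of $SU(2)$, with $u$ corresponding to the defining representation \cite[Th\'eor\`eme 1]{Ba96}.

(B2) If $\dim B\geq4$, then $A_{aut}(B,\tau)$ has the fusion rules of $SO(3)$ \cite[Theorem 4.1]{Ba99}.

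\begin{proof}[Proof of Theorem~\ref{wang}{\rm (a)} and {\rm (b)}]
Both quantum groups are almost classical, and Theorem~\ref{main} applies to them. The center of $SU(2)$ is $Z=\{\pm1\}$, and by \eqref{piZ} the matrix $\pi_Z(u)$ takes the value $\pm I_n$ at $\pm1$. So $\{\pm I_n\}$ is the only non-trivial normal quantum subgroup of $B_u(Q)$. The center of $SO(3)$ is trivial, so $A_{aut}(B,\tau)$ has none.
\end{proof}

\section{The Quantum Groups $K_q$, $K_q^u$ and $K_J$}\label{deform}

Let $K$ be a simple compact Lie group with complexified Lie algebra $\mathfrak g$, and let $q=e^{\hbar/4}$ with $\hbar\in{\mathbb R}\setminus\{0\}$, as in \cite[\S5]{W09}. The algebra $\A_{K_q}$ is spanned by the matrix coefficients of the irreducible $U_q({\mathfrak g})$-modules $L(\lambda)$, where $\lambda$ runs over the highest weights of $K$. We need not assume that $K$ is simply connected. We quote the theorem of Lusztig and Rosso \cite{Lu,Ro} (see also \cite[\S10.1]{CP}).

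\smallskip
(LR) The tensor product $L(\lambda)\otimes L(\mu)$ is a direct sum of modules $L(\nu)$, with the same multiplicities as for $K$. That is, $K_q$ has the fusion rules of $K$.

\smallskip
The other two families are obtained by keeping the coalgebra and modifying the product by phases. Their fusion rules come from the following observation.

\begin{LM}\label{twist}
Let $G$ and $G'$ be compact quantum groups with $\A_{G'}=\A_G$ as coalgebras. Suppose that the product $\times$ of $\A_{G'}$ is given in terms of that of $\A_G$ by
\begin{equation}\label{phase}
v^\lambda_{ij}\times v^\mu_{kl}
=\frac{c^{\lambda\mu}_{jl}}{c^{\lambda\mu}_{ik}}\; v^\lambda_{ij}\,v^\mu_{kl}
\end{equation}
for some non-zero scalars $c^{\lambda\mu}_{ik}$. Then $G'$ and $G$ have the same fusion rules.
\end{LM}

\begin{proof}
The classes of irreducible representations and their characters $\chi_\lambda=\sum_iv^\lambda_{ii}$ depend only on the coalgebra. The scalar in \eqref{phase} is $1$ when $i=j$ and $k=l$, so $\chi_\lambda\times\chi_\mu=\chi_\lambda\chi_\mu$. The multiplicities are the coefficients of this product in the linearly independent elements $\chi_\nu$.
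\end{proof}

\begin{proof}[Proof of Theorem~\ref{wang}{\rm (c)}]
By Theorem~\ref{main}, it is enough to see that all three quantum groups have the fusion rules of $K$. For $K_q$ this is (LR).

The twist $K_q^u$ depends on $u\in\wedge^2{\mathfrak h}_{\mathbb R}$, where ${\mathfrak h}_{\mathbb R}$ is the real span of the coroots. By definition \cite{LS}, $\A_{K_q^u}$ is the coalgebra $\A_{K_q}$ with the product dual to the coproduct ${\mathcal F}^{-1}\Delta(\cdot){\mathcal F}$ of $U_q({\mathfrak g})$, where ${\mathcal F}=\exp(i\hbar u/2)$. Choose orthonormal weight bases $(e^\lambda_i)$ of the modules $L(\lambda)$. Then ${\mathcal F}$ multiplies $e^\lambda_i\otimes e^\mu_k$ by a non-zero scalar $c^{\lambda\mu}_{ik}$. This gives \eqref{phase} with $G=K_q$, so Lemma~\ref{twist} applies.

The deformation $K_J$ depends on a continuous homomorphism $\eta$ from ${\mathbb R}^m$ to a torus in $K$, and on $J=\Theta\oplus(-\Theta)$ with $\Theta$ a skew-symmetric operator on ${\mathbb R}^m$. Let ${\mathbb R}^m\times{\mathbb R}^m$ act on $C(K)$ by
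$$
(\alpha_{(s,t)}f)(x)=f(\eta(-s)\,x\,\eta(t)).
$$
By construction \cite{Rf2,W96}, $\A_{K_J}$ is the coalgebra $\A_K$ with Rieffel's product. If $f$ and $f'$ are eigenvectors of $\alpha$ for the characters $e^{2\pi i\langle p,\cdot\rangle}$ and $e^{2\pi i\langle p',\cdot\rangle}$, this product is $f\times f'=e^{-2\pi i\langle p,Jp'\rangle}ff'$ \cite[2.22]{Rf1}. Choose $v^\lambda$ so that $v^\lambda(\eta(s))$ is diagonal, with entries $e^{2\pi i\langle\beta^\lambda_j,s\rangle}$. Then $v^\lambda_{ij}$ is an eigenvector with $p=(-\beta^\lambda_i,\beta^\lambda_j)$. So \eqref{phase} holds with $G=K$ and
$$
c^{\lambda\mu}_{jl}=e^{2\pi i\langle\beta^\lambda_j,\Theta\beta^\mu_l\rangle},
$$
and Lemma~\ref{twist} applies again.
\end{proof}

This completes the proof of Theorem~\ref{wang}.

\medskip
\noindent
{\bf Remark.}
Theorem~\ref{main} asks for no relation between $G$ and $K$ beyond the fusion rules. It therefore applies equally to the versions of $K_q$ with negative parameter that have these fusion rules, and to every quantum group monoidally equivalent to one of the examples.

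\medskip
Wang reaches $K_q^u$ and $K_J$ through a general invariance result \cite[Theorem 5.2]{W09}. We did not need it, but it too follows directly from Lemma~\ref{key}.

\begin{PROP}
Let $G$ be simple with property $F$, and let $(H,\rho)$ be a quantum subgroup containing every normal quantum subgroup $N\neq G$. Let $G'$ be a compact quantum group. Suppose there are a coalgebra isomorphism $\xi:\A_G\to\A_{G'}$ preserving the fusion rules and a morphism $\rho':A_{G'}\to A_H$ of Woronowicz $C^*$-algebras with $\rho'\xi=\rho$ on $\A_G$. Then $G'$ is simple with property $F$, and it is almost classical if $G$ is.
\end{PROP}

\begin{proof}
Identify the irreducible representations of $G$ and $G'$ through $\xi$. By property $F$, each closed set $S\neq\{1\}$ is $S(N)$ for a normal quantum subgroup $(N,\theta\rho)$ of $G$, where $\theta:A_H\to A_N$ is a morphism. Since $\theta\rho'\xi=\theta\rho$, the pair $(N,\theta\rho')$ is a normal quantum subgroup of $G'$ with the same set $S$. By Lemma~\ref{key}, $G'$ has property $F$, and these are all its proper normal quantum subgroups. Hence condition (3) of Definition~\ref{def-simple} passes from $G$ to $G'$.

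Being almost classical depends only on the fusion rules, and so do conditions (1), (2) and (4). These say, respectively, that $\hat G=\langle\Lambda\rangle$ for a finite set $\Lambda$, that $\langle\lambda\rangle$ is infinite for $\lambda\neq1$, and that $\lambda\otimes\bar\lambda\neq1$ for $\lambda\neq1$.
\end{proof}

\end{document}
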